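\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hb}{\overline H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Periodic approximation of nonconvex effective Hamiltonians]{Periodic approximation of effective Hamiltonians for nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, whenever a nonconvex, possibly degenerate viscous Hamilton--Jacobi equation with superlinear Hamiltonian homogenizes, its effective Hamiltonian is the limit of those of explicit space--time periodizations of the medium. The error is bounded by a multiple of the homogenization error plus the inverse of the period. For stationary ergodic media in dimension one, the periodizations can be taken independent of time. In every higher dimension this is false: we construct a finite--dimensional affine family of Hamiltonians and a stationary ergodic medium in it whose effective Hamiltonian is at positive distance from those of all time--independent periodic media of the family.
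\end{abstract}
\maketitle

\section*{Introduction}
In this paper we study whether the effective Hamiltonian $\Hb$ of the equation
\begin{equation}\label{intro eq}
\partial_t u^\eps-\eps\tr\big(A(x/\eps,\omega)D^2u^\eps\big)+H(x/\eps,Du^\eps,\omega)=0\quad\hbox{in $(0,+\infty)\times\R^d$}
\end{equation}
can be recovered from periodic problems. The coefficients are stationary and ergodic, the matrix $A$ may degenerate or vanish, and $H$ is superlinear in the gradient variable. We make no convexity or mixing assumption.

The usual way to approximate an effective coefficient is to cut a large cube out of the medium, repeat it periodically and solve the resulting periodic problem. For linear elliptic equations in divergence form, the convergence of this procedure was proved by Owhadi \cite{O} and by Bourgeat and Piatnitski \cite{BP}. A related theorem, attributed to Dal Maso and Kohn, says that periodic composites are dense among all effective materials made of given constituents, see \cite{R}.

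For equation \eqref{intro eq}, the closest earlier work is by Cardaliaguet and Souganidis \cite{CS}. They prove convergence for Hamiltonians that are convex in the gradient, and they derive error estimates from rates of homogenization. Near the faces of the cube, which we will call the {\em seam}, they interpolate $H$ with a fixed Hamiltonian lying below it. Some such care is needed, because a set of arbitrarily small volume fraction can change $\Hb$ by a quantity of order one. Without convexity, this choice can give the wrong limit even when $H$ does not depend on $x$, see Example \ref{ex buffer}.

Homogenization is now known for several classes of nonconvex Hamiltonians, see for instance \cite{AS,ATY1,AC} and, in dimension one, \cite{ATY2,Gao,D1d}. It can also fail \cite{Zil,Jin}, so the natural hypothesis for an approximation theorem is that homogenization holds. To our knowledge, it was not known whether $\Hb$ can be approximated by periodization under this hypothesis alone. We show that the answer depends on the dimension and on whether the periodic media are allowed to depend on time.

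Our first result, Theorem \ref{teo moving}, is positive and holds in every dimension. We periodize the restriction of the medium to a cube of side $L$ that slides at a high speed over a distance $\eta L$, with $\eta>0$ as small as we wish, and then starts again. The resulting equation is periodic in space and time. Its coefficients are obtained by convex combinations of the given ones, and no knowledge of $\Hb$ or of the law of the medium is required. Its effective Hamiltonian $\Hb_L$ satisfies
\[
|\Hb_L(p)-\Hb(p)|\leqslant C\big(L^{-1}+\delta_p(L)\big),
\]
where $\delta_p(L)$ is the homogenization error at scale $\eps=1/L$ for the linear initial datum of slope $p$. In particular, a rate $\eps^\alpha$ with $\alpha\leqslant1$ gives the rate $L^{-\alpha}$. As far as we know, an estimate with no loss in the exponent is new for convex Hamiltonians too.

We then ask if the dependence on time can be removed. For $d=1$ it can, provided the period is chosen among suitable return times of the medium, see Theorem \ref{teo 1d}. For $d\geqslant2$ it cannot. In Theorem \ref{teo counter} we exhibit smooth functions $G_0,\dots,G_n$ and a smooth stationary ergodic field $V$ with values in $\R^n$ such that the first order equation with Hamiltonian
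\[
G_0(p)+\sum_{i=1}^n V_i(x,\omega)G_i(p)
\]
homogenizes, while replacing $V$ by {\em any} continuous periodic field changes the effective Hamiltonian by at least a fixed amount at one of finitely many slopes. Neither the period nor the size of that field is restricted. The analogue of the Dal Maso--Kohn theorem is thus false for Hamilton--Jacobi equations with time--independent coefficients.

The positive result rests on the following observation. If the seam moves faster than information propagates, the errors it produces at different times do not add up. We make this precise with an explicit barrier, using the well--posedness and comparison results of \cite{D} and the Lipschitz estimates of \cite{AT}. The Hamiltonian in the counterexample has several wells, which can be homogenized one at a time, in the spirit of \cite{ATY1,ATY2}. Each well turns an upper bound on the effective Hamiltonian into a constraint on the medium, and for a periodic medium these constraints would imply that $\sqrt2$ is rational. The idea of forcing an irrational plane through rational linear relations among its Pl\"ucker coordinates comes from the theory of matching rules for quasicrystals, see \cite{BF,KK}.

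\subsection*{Plan of the paper}
Section \ref{sez prelim} lists the assumptions and the known results we use. Section \ref{sez existence} contains the positive results: the moving seam is treated in Section \ref{sub moving} and the one--dimensional case in Section \ref{sub 1d}. The counterexample is built in Section \ref{sez counter}, which ends with an example and some questions. In the Appendix we show that our space--time periodic equations have an effective Hamiltonian.

\section{Preliminaries}\label{sez prelim}
\numberwithin{equation}{section}

\subsection{Notation and standing assumptions}
We write $\langle\cdot,\cdot\rangle$ for the scalar product, $e_1,\dots,e_d$ for the canonical basis of $\R^d$, and $\mathbf 1:=e_1+\dots+e_d$. Open balls are written $B_r(x)$, or $B_r$ if $x=0$. Matrices carry the Frobenius norm. The superdifferential of a function $u$ at $x$ is $D^+u(x)$. A function on $\R^d$ is {\em periodic} if it is invariant under some lattice of rank $d$. Solutions, subsolutions and supersolutions are meant in the viscosity sense \cite{users}.

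Let $m>1$ and $\Lambda\geqslant1$. We call $\M(m,\Lambda)$ the set of pairs $(\sigma,H)$, with $\sigma:\R^d\to\R^{d\times d}$ and $H:\R^d\times\R^d\to\R$, such that, for all $x,y,p,q\in\R^d$,
\begin{itemize}
\item[(A)] \quad $|\sigma(x)|\leqslant\Lambda$ \ and \ $|\sigma(x)-\sigma(y)|\leqslant\Lambda|x-y|$;\smallskip
\item[(H1)] \quad $\Lambda^{-1}|p|^m-\Lambda\leqslant H(x,p)\leqslant\Lambda(|p|^m+1)$;\smallskip
\item[(H2)] \quad $|H(x,p)-H(x,q)|\leqslant\Lambda(|p|+|q|+1)^{m-1}|p-q|$;\smallskip
\item[(H3)] \quad $|H(x,p)-H(y,p)|\leqslant\Lambda(|p|^m+1)|x-y|$.
\end{itemize}
Such a pair is called a {\em medium}, and we set $A:=\sigma\sigma^T$. With the topology of local uniform convergence, $\M(m,\Lambda)$ is a compact metrizable space.

Let $(\tau_y)_{y\in\R^d}$ be a measurable, measure preserving and ergodic action of $\R^d$ on a probability space $(\Omega,\PP)$. A {\em stationary ergodic medium} is a measurable map $\omega\mapsto(\sigma_\omega,H_\omega)\in\M(m,\Lambda)$ such that $\sigma_{\tau_y\omega}(x)=\sigma_\omega(x+y)$ and $H_{\tau_y\omega}(x,p)=H_\omega(x+y,p)$.

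\subsection{Viscosity solutions and effective Hamiltonians}
To a medium and a slope $p\in\R^d$ we associate the equation
\begin{equation}\label{eq p}
\partial_tv-\tr\big(A(x)D^2v\big)+H(x,p+Dv)=0.
\end{equation}
The Hamiltonian $H(x,p+\cdot)$ satisfies (H1)--(H3) with a constant depending only on $m$, $\Lambda$ and an upper bound for $|p|$. We can therefore apply \cite[Theorems 3.1 and 3.2, Proposition 1.4]{D}, where the gradient bound comes from \cite{AT}.

\begin{prop}\label{prop basic}
Let $(\sigma,H)\in\M(m,\Lambda)$ and $|p|\leqslant R$.
\begin{itemize}
\item[(i)] For every bounded and uniformly continuous initial datum, \eqref{eq p} has a unique solution that is bounded and uniformly continuous in $[0,T]\times\R^d$ for all $T>0$. Ordered data give ordered solutions.
\item[(ii)] The solution $v_p$ with zero initial datum satisfies $|\partial_tv_p|\leqslant K$ and $|Dv_p|\leqslant K$ in $(0,+\infty)\times\R^d$, where $K\geqslant 1$ depends only on $d,m,\Lambda,R$.
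\item[(iii)] Let $U$ be a ball or $\R^d$. Let $v,w$ be bounded and continuous on $[0,T]\times\overline U$, a subsolution and a supersolution of \eqref{eq p} in $(0,T)\times U$ respectively, and let one of them be Lipschitz in $x$. If $v\leqslant w$ on the parabolic boundary, then $v\leqslant w$ on $[0,T]\times\overline U$.
\end{itemize}
\end{prop}

The solution of \eqref{intro eq} with initial datum $\langle p,x\rangle$ is $\langle p,x\rangle+\eps v_p(t/\eps,x/\eps)$. We will only need homogenization for these data.

\begin{definition}
A medium {\em homogenizes}, with {\em effective Hamiltonian} $\Hb:\R^d\to\R$, if for every $p\in\R^d$
\[
\delta_p(r):=\frac1r\sup\big\{|v_p(t,x)+t\Hb(p)|\,:\,0\leqslant t\leqslant r,\ x\in[-2r,2r]^d\big\}\to0\quad\hbox{as $r\to+\infty$.}
\]
A stationary ergodic medium homogenizes if this holds almost surely with a deterministic $\Hb$.
\end{definition}

Let $|p|,|q|\leqslant R$. By (H2) and Proposition \ref{prop basic}(ii), for some $C=C(d,m,\Lambda,R)$ the functions $v_q\pm C|p-q|t$ are a super and a subsolution of \eqref{eq p}. Hence
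\begin{equation}\label{eq lip p}
|v_p(t,x)-v_q(t,x)|\leqslant C|p-q|t.
\end{equation}
It follows that effective Hamiltonians of media in $\M(m,\Lambda)$ are locally equi--Lipschitz, and that $\delta_p(r)\to0$ locally uniformly in $p$.

In Section \ref{sez counter} we will use two classical theorems on first order equations.

\begin{prop}\label{prop classical}\
\begin{itemize}
\item[(i)] {\rm(\cite{LPV})} Let $H$ be continuous, periodic in $x$ and coercive in $p$ uniformly in $x$. For every $p$ there is a unique constant $\Hb(p)$ such that $H(x,p+Du)=\Hb(p)$ has a periodic Lipschitz solution. If $(0,H)$ is a medium, it homogenizes with effective Hamiltonian $\Hb$.
\item[(ii)] {\rm(\cite{S,RT})} A stationary ergodic medium with $\sigma=0$ and $H$ convex in $p$ homogenizes.
\end{itemize}
\end{prop}

Our space--time periodic equations are piecewise constant in time. Let $L,\kappa>0$, let $(\sigma_j,H_j)$, $j=0,\dots,N-1$, be $L\Z^d$--periodic media in $\M(m,\Lambda)$, and set $T:=N/\kappa$. The associated {\em switching equation} is
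\begin{equation}\label{eq switch}
\partial_tw-\tr\big(A_j(x)D^2w\big)+H_j(x,p+Dw)=0\quad\hbox{for $\kappa t\in(j,j+1)+N\Z$.}
\end{equation}
Its solutions are obtained by applying Proposition \ref{prop basic}(i) on consecutive time intervals. They are continuous, depend monotonically on the initial datum and commute with the addition of constants.

\begin{prop}\label{prop switch}
Let $w$ solve \eqref{eq switch} with $w(0,\cdot)=0$. There is a unique $\mu\in\R$ such that $w(t,x)+\mu t$ is bounded in $[0,+\infty)\times\R^d$.
\end{prop}

The proof is in the Appendix. Since $\eps w(t/\eps,x/\eps)\to-\mu t$ uniformly, $\mu$ is the effective Hamiltonian of the switching equation at $p$.

\section{Existence of periodic approximations}\label{sez existence}

We first define the periodizations. Fix a smooth nondecreasing function $\zeta$ on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $L\geqslant2$ let
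\[
\chi_L(x):=\prod_{i=1}^d\big(\zeta(x_i)-\zeta(x_i-L)\big).
\]
This function is nonnegative, is supported in $[0,L+1]^d$ and equals $1$ on $[1,L]^d$. Its translates by $L\Z^d$ form a partition of unity. Given $(\sigma,H)\in\M(m,\Lambda)$ and an integer $j\geqslant0$, we set
\begin{equation}\label{def per}
\begin{aligned}
\sigma^{L,j}(x)&:=\sum_{k\in\Z^d}\chi_L(x+Lk-j\mathbf 1)\,\sigma(x+Lk),\\
H^{L,j}(x,p)&:=\sum_{k\in\Z^d}\chi_L(x+Lk-j\mathbf 1)\,H(x+Lk,p).
\end{aligned}
\end{equation}
This medium is $L\Z^d$--periodic, belongs to $\M(m,\Lambda')$ for some $\Lambda'=\Lambda'(d,\Lambda)\geqslant\Lambda$, and
\begin{equation}\label{eq agree}
(\sigma^{L,j},H^{L,j})=(\sigma,H)\qquad\hbox{for $x\in[j+1,j+L]^d$.}
\end{equation}
In this section $K$ is the constant of Proposition \ref{prop basic}(ii) for the class $\M(m,\Lambda')$, and $C$ stands for constants depending only on $d,m,\Lambda,R$.

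\subsection{The general case: a moving seam}\label{sub moving}
For $\kappa\geqslant1$ and an integer $1\leqslant N\leqslant L$, let $\Hb_{L,N,\kappa}$ be the effective Hamiltonian of the switching equation \eqref{eq switch} built on the media $(\sigma^{L,j},H^{L,j})$, $j=0,\dots,N-1$. The seam moves at average speed $\kappa$ in each coordinate direction, and on $[N,L]^d$ the coefficients are the original ones at all times.

The main estimate is deterministic and does not assume homogenization.

\begin{prop}\label{prop main}
For every $R>0$ there are $\kappa_0\geqslant1$ and $C$, depending only on $d,m,\Lambda,R$, with the following property. Let $(\sigma,H)\in\M(m,\Lambda)$, $|p|\leqslant R$, $\kappa\geqslant\kappa_0$, $L\geqslant2$, $1\leqslant N\leqslant L$ and $T:=N/\kappa$. Then, for every $\lambda\in\R$,
\begin{equation}\label{claim main}
|\Hb_{L,N,\kappa}(p)-\lambda|\leqslant C\,\frac{1+\rho}{T},\qquad\hbox{where}\quad\rho:=\sup_{[0,T]\times[0,2L]^d}|v_p+\lambda t|.
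\end{equation}
\end{prop}

\begin{proof}
Set $\ell:=8(1+\rho)$. Since $|v_p(T,0)|\leqslant KT$, we have $|\lambda|\leqslant K+\rho/T$. Comparison with the functions $\pm Ct$ gives $|\Hb_{L,N,\kappa}(p)|\leqslant C$. If $\ell>N$, then $\ell/T\geqslant1$ and \eqref{claim main} follows. We may therefore assume
\begin{equation}\label{eq reduction}
8\leqslant\ell\leqslant N\leqslant L,\qquad\hbox{whence}\qquad|\lambda|\leqslant K+\kappa/8.
\end{equation}

\noindent{\em Step 1: a weight that travels with the seam.} Let
\[
g(y):=\sum_{k\in\Z}\frac1{1+(y-kL)^2/\ell^2},\qquad\gamma(y):=\int_0^yg(s)\,ds-\frac{\pi\ell}{L}\,y,\qquad y\in\R.
\]
The function $f(s)=(1+s^2)^{-1}$ satisfies $|f'|\leqslant f$ and $|f''|\leqslant2f$. Using also $\ell\leqslant L$, we get
\[
0<g\leqslant5,\qquad|g'|\leqslant g/\ell,\qquad|g''|\leqslant2g/\ell^2,\qquad g(y)\geqslant1/2\ \hbox{ if }\dist(y,L\Z)\leqslant\ell.
\]
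The integral of $g$ over a period is $\pi\ell$, so $\gamma$ is $L$--periodic and $|\gamma|\leqslant\pi\ell$. We define
\[
G(t,x):=\sum_{i=1}^dg(\kappa t-x_i),\qquad\Psi(t,x):=2\sum_{i=1}^d\gamma(\kappa t-x_i)+(2\pi d+1)\frac{\ell\kappa t}{L}.
\]
Both functions are smooth and $L\Z^d$--periodic in $x$. Since $\kappa T\leqslant L$,
\begin{equation}\label{eq Psi}
\partial_t\Psi=\kappa(2G+\ell/L),\qquad|\Psi|\leqslant C\ell\quad\hbox{in $[0,T]\times\R^d$.}
\end{equation}
Moreover $|\partial_t(\ell G)|\leqslant\kappa G$. Thus both $\varphi=\Psi$ and $\varphi=\Psi+\ell G$ satisfy
\begin{equation}\label{eq phi}
\partial_t\varphi\geqslant\kappa(G+\ell/L),\qquad|D\varphi|+|D^2\varphi|\leqslant C(G+\ell/L),
\end{equation}
and $G+\ell/L\leqslant5d+1$.\smallskip

\noindent{\em Step 2: a periodic supersolution.} For $t\in[0,T]$ and $x$ in the cube $Q_t:=[\kappa t,\kappa t+L]^d\subset[0,2L]^d$, set
\[
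h(t,x):=\min\big\{v_p(t,x)+\lambda t+\ell G(t,x),\ \ell/4\big\}.
\]
If $\dist(x,\partial Q_t)\leqslant\ell$, then $G\geqslant1/2$. As $\rho<\ell/8$, we have $h=\ell/4$ at such points. Therefore $h$ extends to a Lipschitz function on $[0,T]\times\R^d$ that is $L\Z^d$--periodic in $x$, and $|h|\leqslant\ell/4$. We claim that, for $\kappa\geqslant\kappa_0$,
\[
z:=\Psi+h-\lambda t
\]
is a supersolution of \eqref{eq switch} in each strip $j<\kappa t<j+1$, $0\leqslant j<N$.

Let a smooth function $\phi$ touch $z$ from below at a point $(t,x)$ of this strip. By periodicity we can assume $x\in Q_t$. Let $\mathcal E$ be the left--hand side of \eqref{eq switch} evaluated on $\phi$ at $(t,x)$.

Suppose first that $h(t,x)<\ell/4$. Then $\dist(x,\partial Q_t)>\ell$, so $x\in(j+1,j+L)^d$. By \eqref{eq agree}, the coefficients at $x$ are the original ones. Near $(t,x)$ we have $z=v_p+\varphi$ with $\varphi=\Psi+\ell G$. Hence $\phi-\varphi$ touches $v_p$ from below, and in particular $|D(\phi-\varphi)|\leqslant K$ at $(t,x)$. The supersolution inequality for $v_p$, together with (A), (H2) and \eqref{eq phi}, gives
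\[
\mathcal E\geqslant\partial_t\varphi-C\big(|D\varphi|+|D^2\varphi|\big)\geqslant(\kappa-C)(G+\ell/L).
\]

Suppose now that $h(t,x)=\ell/4$. Then $\ell G\geqslant\ell/4-\rho$, so $G(t,x)\geqslant1/8$. Since $h\leqslant\ell/4$ everywhere, $\phi$ touches from below the smooth function $\Psi+\ell/4-\lambda t$. The derivatives $D\Psi$ and $D^2\Psi$ are bounded by $C$, so \eqref{eq reduction} and \eqref{eq Psi} give
\[
\mathcal E\geqslant\partial_t\Psi-\lambda-C\geqslant\kappa/4-(K+\kappa/8)-C.
\]
In both cases $\mathcal E\geqslant0$ if $\kappa_0$ is large enough, which proves the claim.\smallskip

\noindent{\em Step 3: conclusion.} Let $w$ solve \eqref{eq switch} with zero initial datum. We have $|z+\lambda t|\leqslant C\ell$ in $[0,T]\times\R^d$. Applying Proposition \ref{prop basic}(iii) in each of the $N$ strips, we obtain $w\leqslant z+C\ell$, and so $w(T,\cdot)\leqslant-\lambda T+C\ell$.

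Step 2 uses only bounds on the absolute values of the coefficients and of their increments. With the inequalities reversed, it shows that the periodic extension of
\[
-\Psi+\max\big\{v_p+\lambda t-\ell G,\ -\ell/4\big\}-\lambda t
\]
is a subsolution. Therefore $|w(T,\cdot)+\lambda T|\leqslant C\ell$. The equation is $T$--periodic in time, and its solution operator is monotone and commutes with constants. By induction, $|w(nT,\cdot)+\lambda nT|\leqslant Cn\ell$ for all $n\in\N$. Dividing by $nT$ and letting $n\to+\infty$, we get \eqref{claim main}.
\end{proof}

We can now state the approximation theorem.

\begin{theorem}\label{teo moving}
Let $(\sigma,H)\in\M(m,\Lambda)$ homogenize with effective Hamiltonian $\Hb$. Fix $R>0$, $\eta\in(0,1]$ and $\kappa\geqslant\kappa_0(d,m,\Lambda,R)$, and set $\Hb_L:=\Hb_{L,\lfloor\eta L\rfloor,\kappa}$. Then
\begin{equation}\label{claim rate}
|\Hb_L(p)-\Hb(p)|\leqslant\frac{C\kappa}{\eta}\Big(\frac1L+\delta_p(L)\Big)\qquad\hbox{for $|p|\leqslant R$ and $L\geqslant2/\eta$,}
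\end{equation}
with $C=C(d,m,\Lambda,R)$. In particular, $\Hb_L\to\Hb$ uniformly on $\overline B_R$. Moreover, $\Hb$ is a locally uniform limit on $\R^d$ of effective Hamiltonians of space--time periodizations of $(\sigma,H)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop main} with $\lambda=\Hb(p)$. We have $\eta L/(2\kappa)\leqslant T\leqslant L$, and hence $\rho\leqslant L\delta_p(L)$. This gives \eqref{claim rate}. The convergence is uniform on $\overline B_R$ by \eqref{eq lip p}. For the last assertion, take $R=n$, $\kappa=\kappa_0(d,m,\Lambda,n)$, and $L$ so large that the error on $\overline B_n$ is below $1/n$.
\end{proof}

For a stationary ergodic medium, \eqref{claim rate} holds realization by realization, with deterministic constants. Any almost sure bound, moment bound or tail bound on the homogenization error therefore passes to $\Hb_L-\Hb$.

\subsection{The one--dimensional case: a fixed seam}\label{sub 1d}
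Let $\Hb^L$ be the effective Hamiltonian of the time--independent periodic medium $(\sigma^{L,0},H^{L,0})$. It exists by Proposition \ref{prop switch} with $N=1$. We will estimate it through the stationary equation
\begin{equation}\label{eq cell}
-\tr\big(A(x)D^2u\big)+H(x,p+Du)=\lambda.
\end{equation}

\begin{lemma}\label{lemma local}
There is $c=c(d,m,\Lambda,R)\in(0,1)$ such that the following holds for $(\sigma,H)\in\M(m,\Lambda)$, $|p|\leqslant R$, $|\lambda|\leqslant K$ and $r\geqslant4$. If $u$ is continuous on $\overline B_r(x_0)$, is a supersolution of \eqref{eq cell} in $B_r(x_0)$ and attains its minimum at $x_0$, then
\[
v_p(cr,x_0)\leqslant-\lambda cr+1.
\]
If instead $u$ is a subsolution attaining its maximum at $x_0$, then $v_p(cr,x_0)\geqslant-\lambda cr-1$.
\end{lemma}

\begin{proof}
Let $b(t,x):=\log\big(1+\exp\big(\sqrt{1+|x-x_0|^2}+C_1t-r/2\big)\big)$. Then $|Db|\leqslant1$ and $|Db|+|D^2b|\leqslant C\partial_tb/C_1$. We fix $C_1\geqslant K$ so large that $v_p-b$ is a subsolution of \eqref{eq p}, and we set $c:=1/(4C_1)$.

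We compare $v_p-b$ with the supersolution $u-u(x_0)-\lambda t$ in $(0,cr)\times B_r(x_0)$. They are ordered at $t=0$. On the lateral boundary,
\[
v_p-b\leqslant Kt-r/2\leqslant-Kt\leqslant u-u(x_0)-\lambda t.
\]
The first assertion follows from Proposition \ref{prop basic}(iii), because $b(cr,x_0)\leqslant\log2$. For the second one, we use $v_p+b$ in the same way.
\end{proof}

\begin{theorem}\label{teo 1d}
Let $d=1$, and let a stationary ergodic medium homogenize with effective Hamiltonian $\Hb$. For almost every $\omega$ there are integers $L_n\to+\infty$ such that $\Hb^{L_n}(\cdot,\omega)\to\Hb$ locally uniformly in $\R$.
\end{theorem}

\begin{proof}
{\em Step 1: choice of the periods.} By Proposition \ref{prop basic} and stability, $v_p$ depends continuously on the medium, so $\delta_p(r,\omega)$ is measurable in $\omega$. Egorov's theorem gives a set $E\subset\Omega$, of probability as close to $1$ as we wish, such that
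\begin{equation}\label{eq egorov}
\lim_{r\to+\infty}\ \sup_{\omega\in E}\ \sup_{|p|\leqslant R}\delta_p(r,\omega)=0\qquad\hbox{for all $R>0$.}
\end{equation}
Apply the Poincar\'e recurrence theorem for $\tau_1$ to the sets $\{\omega\in E:(\sigma_\omega,H_\omega)\in O\}$, where $O$ ranges over a countable base of $\M(m,\Lambda)$. For almost every $\omega\in E$ we find integers $L_n\to+\infty$ such that $\omega_n:=\tau_{L_n}\omega\in E$ and the medium of $\omega_n$ converges to that of $\omega$. It suffices to prove the assertion for such $\omega$ and $L_n$.

The periodization of the medium of $\omega$ with period $L_n$ coincides with the medium of $\omega$ on $[1,L_n]$ and with that of $\omega_n$ on $[1-L_n,0]$. On $[0,1]$ it is a convex combination of the two. In particular, it converges locally uniformly to the medium of $\omega$.\smallskip

\noindent{\em Step 2: convergence.} Fix $p$ and set $\lambda_n:=\Hb^{L_n}(p,\omega)\in[-K,K]$. Let $\lambda$ be the limit of a subsequence. We show that $\lambda\leqslant\Hb(p)$.

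Let $w_n$ be the solution of \eqref{eq p} with zero datum for the periodized medium. The function $w_n+\lambda_nt$ is bounded and Lipschitz. By stability under half--relaxed limits,
\[
u_n(x):=\liminf_{t\to+\infty}\big(w_n(t,x)+\lambda_nt\big)
\]
is a supersolution of \eqref{eq cell} at level $\lambda_n$ for that medium. It is $L_n$--periodic and $K$--Lipschitz. Let $x_n\in[-L_n/2,L_n/2]$ be a minimum point of $u_n$. Up to a further subsequence, one of two cases occurs.

If $x_n\to x_0\in\R$, we can assume that $u_n-u_n(x_n)$ converges locally uniformly. The limit is a supersolution in $\R$ at level $\lambda$ for the medium of $\omega$, with a minimum at $x_0$. Lemma \ref{lemma local} gives $v_p(cr,x_0,\omega)\leqslant-\lambda cr+1$ for all $r\geqslant4$. Letting $r\to+\infty$, we get $\lambda\leqslant\Hb(p)$.

If $|x_n|\to+\infty$, set $r_n:=|x_n|/2$. For large $n$, the ball $B_{r_n}(x_n)$ is contained in $[1,L_n]$ or in $[1-L_n,0]$. On this ball the periodized medium thus coincides with the medium of some $\omega_n'\in\{\omega,\omega_n\}\subset E$. By Lemma \ref{lemma local},
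\[
-cr_n\Hb(p)-r_n\delta_p(r_n,\omega_n')\leqslant v_p(cr_n,x_n,\omega'_n)\leqslant-\lambda_ncr_n+1.
\]
In view of \eqref{eq egorov}, we get again $\lambda\leqslant\Hb(p)$.

The inequality $\lambda\geqslant\Hb(p)$ is obtained in the same way, from the upper limit of $w_n+\lambda_nt$ and a maximum point. Hence $\Hb^{L_n}(\cdot,\omega)\to\Hb$ pointwise, and locally uniformly by \eqref{eq lip p}.
\end{proof}

\section{Nonexistence of time--independent approximations}\label{sez counter}

In this section $d\geqslant2$ and $\sigma=0$. Given functions $G_0,\dots,G_n$ on $\R^d$ and a field $W:\R^d\to\R^n$, we write
\begin{equation}\label{def family}
H_W(x,p):=G_0(p)+\sum_{i=1}^nW_i(x)G_i(p).
\end{equation}
For continuous periodic $W$, we denote by $\Hb_W$ the effective Hamiltonian given by Proposition \ref{prop classical}(i).

\begin{theorem}\label{teo counter}
Let $d\geqslant2$. There exist $G_0\in C^\infty(\R^d)$, equal to $|p|^2$ outside a ball, $G_1,\dots,G_n\in C_c^\infty(\R^d)$, a finite set $\mathcal P\subset\R^d$ and $c>0$ with the following properties.
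\begin{itemize}
\item[(i)] There is a stationary ergodic field $V:\R^d\times\Omega\to\R^n$, smooth in $x$ and uniformly bounded together with each of its derivatives, such that $H_V$ homogenizes and its effective Hamiltonian satisfies $\max_{\mathcal P}\Hb\leqslant0$.
\item[(ii)] Every continuous periodic field $W:\R^d\to\R^n$ satisfies $\max_{\mathcal P}\Hb_W>c$.
\end{itemize}
\end{theorem}

The family \eqref{def family} is stable under the operation \eqref{def per}. By Theorem \ref{teo moving}, $\Hb$ is therefore approximated by space--time periodic fields $W(t,x)$, although it is not approximated by periodic fields $W(x)$.

For the proof we need a topological lemma and a lemma on subsolutions.

\subsection{The probability space}\label{sub space}
Let $B:\R^4\times\R^4\to\R^4$ be the bilinear map
\[
B(a,b):=\big(a_1b_3,\ a_2b_4,\ a_1b_4+a_2b_3,\ a_3b_4-2a_1b_2\big).
\]
We make $\GG:=\R^4\times\R^4$ a group by setting
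\[
(a,z)(a',z'):=\big(a+a',\,z+z'+B(a,a')\big).
\]
The set $\Gamma:=\Z^4\times\Z^4$ is a discrete subgroup, and every coset $\Gamma g$ meets $[0,1]^8$. Hence $\Omega:=\Gamma\backslash\GG$ is a compact smooth manifold covered by $\GG$. The coordinates $a_1,a_2$ induce smooth maps $\theta_1,\theta_2:\Omega\to\R/\Z$.

For $x\in\R^d$ let $Ex:=(x_1,x_2,\sqrt2x_1,\sqrt2x_2)$. The expression
\[
B(Ex,Ey)=\sqrt2\,(x_1y_1,\ x_2y_2,\ x_1y_2+x_2y_1,\ 0)
\]
is symmetric in $x$ and $y$. Therefore $x\mapsto\big(Ex,\frac12B(Ex,Ex)\big)$ is a homomorphism from $\R^d$ to $\GG$. Right multiplication by this element defines a smooth action $(\tau_x)_{x\in\R^d}$ on $\Omega$, and
\begin{equation}\label{eq theta}
\theta_i(\tau_x\omega)=\theta_i(\omega)+x_i,\qquad i=1,2.
\end{equation}
We let $\PP$ be any ergodic invariant probability measure for this action. One exists because $\Omega$ is compact.

\begin{lemma}\label{lemma top}
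Let $\varpi:\R^d\to\Omega$ be continuous and periodic. For $i=1,2$, the map $\theta_i\circ\varpi$ has a continuous lift $\vartheta_i:\R^d\to\R$, and there is a linear form $\alpha_i$ such that $\vartheta_i-\alpha_i$ is bounded. The forms $\alpha_1$ and $\alpha_2$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a lattice of periods, and lift $\varpi$ to a continuous map $\tilde\varpi:\R^d\to\GG$. There is a homomorphism $\gamma:\mathcal L\to\Gamma$ such that $\tilde\varpi(x+k)=\gamma(k)\tilde\varpi(x)$ for $k\in\mathcal L$. The first four coordinates of $\gamma$ are additive, so they extend to linear forms $\alpha_1,\dots,\alpha_4$ on $\R^d$ that take integer values on $\mathcal L$. If $\vartheta_i$ is the $i$--th coordinate of $\tilde\varpi$, with $i\leqslant 4$, then $\vartheta_i-\alpha_i$ is periodic, hence bounded.

The elements of $\gamma(\mathcal L)$ commute. By the definition of $B$, this means that
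\[
\alpha_1\wedge\alpha_3=0,\quad\alpha_2\wedge\alpha_4=0,\quad\alpha_1\wedge\alpha_4+\alpha_2\wedge\alpha_3=0,\quad\alpha_3\wedge\alpha_4=2\,\alpha_1\wedge\alpha_2.
\]
Suppose that $\alpha_1\wedge\alpha_2\neq0$. The first two relations give $\alpha_3=s\alpha_1$ and $\alpha_4=s'\alpha_2$. Evaluating on $\mathcal L$, we see that $s$ is rational. The third relation gives $s'=s$, and the fourth gives $s^2=2$, a contradiction.
\end{proof}

For $f\in C^\infty(\Omega)$, let $\nabla f(\omega)\in\R^d$ be the gradient of $x\mapsto f(\tau_x\omega)$ at $x=0$. There are real functions $f_1,\dots,f_J\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq injective}
\omega\mapsto\big(\nabla f_1(\omega),\dots,\nabla f_J(\omega)\big)\quad\hbox{is injective.}
\end{equation}
Indeed, take finitely many real smooth functions $\iota_l$ that separate the points of $\Omega$, and let $F:=\exp(2\pi\mathrm i\theta_1)$. By \eqref{eq theta},
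\[
\nabla F=2\pi\mathrm iFe_1,\qquad\nabla(F\iota_l)=F\,(2\pi\mathrm i\,\iota_le_1+\nabla\iota_l).
\]
Hence $\iota_l(\omega)$ is determined by the values of $\nabla F$, $\nabla\iota_l$ and $\nabla(F\iota_l)$ at $\omega$. It is enough to take as $f_j$ the real and imaginary parts of $F$, $\iota_l$ and $F\iota_l$. Note that \eqref{eq injective} persists if the $f_j$ are multiplied by a small positive constant.

\subsection{Subsolutions along lines}
Along a line, the derivative of a subsolution can jump upwards across a forbidden interval of slopes, but not downwards. The next lemma draws two consequences from this.

\begin{lemma}\label{lemma lines}
Let $e\in\R^d\setminus\{0\}$.
\begin{itemize}
\item[(i)] Let $u$ be bounded and Lipschitz on $\R^d$, and let $Z\subset\R\setminus\{-3,3\}$ be a closed subset of $\R$. If $\langle q,e\rangle\in Z$ for all $x\in\R^d$ and $q\in D^+u(x)$, then $|\langle q,e\rangle|\leqslant3$ for all such $q$.
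\item[(ii)] Let $\vartheta:\R^d\to\R$ be continuous, and let $\alpha$ be a linear form such that $\vartheta-\alpha$ is bounded. Assume that for each $\beta\in\{0,1/2\}$ there is a bounded Lipschitz function $u_\beta$ such that
\[
\dist\big(\vartheta(x)+\beta+\langle q,e\rangle,\Z\big)\leqslant1/8\qquad\hbox{for all $x\in\R^d$ and $q\in D^+u_\beta(x)$.}
\]
Then $\alpha(e)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with two observations.

(a) Let $\xi$ be a superdifferential of $s\mapsto u(x_0+se)$ at $s_0$. Then there are $x_k\to x_0+s_0e$ and $q_k\in D^+u(x_k)$ with $\langle q_k,e\rangle\to\xi$. To see this, choose $\phi\in C^1(\R)$ such that $\phi'(s_0)=\xi$ and $u(x_0+se)-\phi(s)$ has a strict local maximum at $s_0$. For large $k$, the function
\[
(s,z)\mapsto u(x_0+se+z)-\phi(s)-k|z|^2,\qquad z\perp e,
\]
has a local maximum at a point $(s_k,z_k)\to(s_0,0)$. The corresponding superdifferential $q_k$ of $u$ satisfies $\langle q_k,e\rangle=\phi'(s_k)$.

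(b) Let $y:\R\to\R$ be continuous with no local maximum. If $y(s_1)<y(s_2)$ for some $s_1<s_2$, then $y$ is nondecreasing on $[s_2,+\infty)$. Otherwise $y(s_3)>y(s_4)$ for some $s_2\leqslant s_3<s_4$, and the maximum of $y$ on $[s_1,s_4]$ would be interior.\smallskip

We prove (i). By (a), the function $s\mapsto u(x_0+se)-3s$ has no local maximum. It tends to $-\infty$ as $s\to+\infty$, so it is nonincreasing by (b). The same holds with $-e$ in place of $e$. Thus $s\mapsto u(x_0+se)$ is $3$--Lipschitz for every $x_0$, and (i) follows.

We prove (ii). Set $Z:=\Z+[-1/8,1/8]$ and
\[
y_\beta(s):=u_\beta(se)+\int_0^s\big(\vartheta(s'e)+\beta\big)\,ds'=\frac{\alpha(e)}2s^2+O(1+|s|).
\]
By (a), all superdifferentials of $y_\beta$ belong to $Z$. If $\alpha(e)<0$, then $y_0(s)-s/2$ has a maximum point, which is impossible because $1/2\notin Z$.

Suppose that $\alpha(e)=0$. Then $y_\beta$ is Lipschitz, and we set $l_\beta:=\limsup_{s\to+\infty}y_\beta(s)/s$. We claim that $l_\beta\in Z$. If not, $l_\beta$ lies in a component $(a,b)$ of $\R\setminus Z$. Pick $\xi\in(a,l_\beta)$. The function $y_\beta(s)-\xi s$ has no local maximum and is unbounded above on $[0,+\infty)$, so it is eventually nondecreasing by (b). Thus $y_\beta'\geqslant\xi$ almost everywhere on a half--line. Since $y'_\beta\in Z$ wherever it exists, we get $y_\beta'\geqslant b$ there, and so $l_\beta\geqslant b$. This contradiction proves the claim.

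The functions $u_\beta$ are bounded, so $l_{1/2}=l_0+1/2$. No two points of $Z$ differ by $1/2$. Hence $\alpha(e)=0$ is impossible too.
\end{proof}

\subsection{Construction of the Hamiltonian}
Fix $\psi\in C_c^\infty(B_1)$ with $0\leqslant\psi\leqslant1$ and $\{\psi=1\}=\overline B_{1/2}$. Define a smooth map $\Phi:\Omega\to\R^n$, with $n:=(d+1)J+4$, by
\[
\Phi:=\Big(\big(\nabla f_j,\,|\nabla f_j|^2\big)_{1\leqslant j\leqslant J},\ \big(\cos2\pi\theta_i,\,\sin2\pi\theta_i\big)_{i=1,2}\Big),
\]
and set $V(x,\omega):=\Phi(\tau_x\omega)$. Accordingly, we write the points of $\R^n$ as $\xi=\big((X_j,Y_j)_j,(C_i,S_i)_i\big)$.

By a {\em well} we mean a function of the form
\[
h(\xi,q)=(1-\psi(q))|q|^2+\psi(q)\,r(\xi,q),\qquad(\xi,q)\in\R^n\times\R^d,
\]
where $r$ is smooth, and affine in $\xi$. Every well equals $|q|^2$ for $|q|\geqslant1$. We use wells of three kinds. Those of the first and third kind will keep a periodic field close to $\Phi(\Omega)$. Those of the second kind will force its angles $\theta_1,\theta_2$ to increase in prescribed directions.\smallskip

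\noindent{\em Wells of the first kind.} For $1\leqslant j\leqslant J$, let $h_j$ be the well with $r(\xi,q):=|q|^2-2\langle q,X_j\rangle+Y_j$, so that
\[
r(\Phi(\omega),q)=|q-\nabla f_j(\omega)|^2.
\]
We take the $f_j$ so small that $|\nabla f_j|\leqslant1/4$ and that $h_j(\Phi(\omega),\cdot)$, which is a $C^2$--small perturbation of $|q|^2$, is convex. Then
\begin{equation}\label{eq first}
h_j(\Phi(\omega),q)\geqslant0,\quad\hbox{with equality if and only if $q=\nabla f_j(\omega)$.}
\end{equation}
It follows that
\begin{equation}\label{eq extreme}
\xi\in\conv\Phi(\Omega)\ \hbox{ and }\ \min_{|q|\leqslant1}h_j(\xi,q)\leqslant0\ \hbox{ for all $j\leqslant J$}\quad\Longrightarrow\quad\xi\in\Phi(\Omega).
\end{equation}
Indeed, write $\xi$ as a convex combination, with positive weights, of points $\Phi(\omega_l)$, and let $h_j(\xi,q_j)\leqslant0$. Since $h_j$ is affine in $\xi$, \eqref{eq first} gives $\nabla f_j(\omega_l)=q_j$ for all $j$ and $l$. By \eqref{eq injective}, the $\omega_l$ coincide.\smallskip

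\noindent{\em Wells of the second kind.} There are eight of them, indexed by $\beta\in\{0,1/2\}$ and by the pairs
\begin{equation}\label{eq pairs}
(i,e)\in\big\{(1,e_1+e_2),\ (1,e_1-e_2),\ (2,e_2+e_1),\ (2,e_2-e_1)\big\}.
\end{equation}
In all cases $\langle e_i,e\rangle=1$. The well $h_{i,e,\beta}$ is defined by
\[
r(\xi,q):=1-C_i\cos2\pi\big(\beta+\langle q,e\rangle\big)+S_i\sin2\pi\big(\beta+\langle q,e\rangle\big),
\]
so that $r(\Phi(\omega),q)=1-\cos2\pi\big(\theta_i(\omega)+\beta+\langle q,e\rangle\big)$. Hence $h_{i,e,\beta}(\Phi(\omega),q)\geqslant0$, and
\begin{equation}\label{eq second}
h_{i,e,\beta}(\Phi(\omega),q)=0\quad\Longleftrightarrow\quad|q|\leqslant1/2\ \hbox{ and }\ \theta_i(\omega)+\beta+\langle q,e\rangle=0\hbox{ in }\R/\Z.
\end{equation}

The map $\Phi$ is injective, so there are an open set $U\supset\Phi(\Omega)$ and a continuous map $\Pi:U\to\Omega$ with $\Pi\circ\Phi=\mathrm{id}$. To obtain them, embed $\Omega$ in a Euclidean space, extend $\Phi^{-1}$ by Tietze's theorem, and compose with the projection from a tubular neighborhood. After shrinking $U$, we can find $c_0>0$ such that, for each of the eight wells and for all $\xi\in U$ and $|q|\leqslant1$,
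\begin{equation}\label{eq robust}
h_{i,e,\beta}(\xi,q)\leqslant c_0\quad\Longrightarrow\quad\dist\big(\theta_i(\Pi(\xi))+\beta+\langle q,e\rangle,\Z\big)\leqslant1/8.
\end{equation}
Otherwise, for one of these wells, we would find $\xi_k\to\Phi(\omega)$ and $q_k\to q$ that violate the conclusion and satisfy $h_{i,e,\beta}(\xi_k,q_k)\leqslant1/k$. In the limit this contradicts \eqref{eq second}.\smallskip

\noindent{\em Wells of the third kind.} Write the compact convex set $\conv\Phi(\Omega)$ as $\bigcap_{s\in\N}\{b_s\leqslant0\}$, where the functions $b_s$ are affine and the first $2n$ of them define a cube. Multiplying each $b_s$ by a positive constant, we can assume that $|q|^2+\psi(q)b_s(\Phi(\omega))$ is convex in $q$ for all $\omega$. For $l\geqslant2n$, the sets
\[
Z_l:=\Big\{\xi\in\R^n\,:\ b_s(\xi)\leqslant1/l\ \hbox{ for $s\leqslant l$},\quad\min_{|q|\leqslant1}h_j(\xi,q)\leqslant1/l\ \hbox{ for $j\leqslant J$}\Big\}
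\]
are compact and decreasing. By \eqref{eq extreme}, their intersection is contained in $\Phi(\Omega)$. We can therefore fix $l\geqslant\max\{2n,4,1/c_0\}$ such that
\begin{equation}\label{eq Zl}
Z_l\subset U,
\end{equation}
and we set $c:=1/l$. The wells of the third kind are $|q|^2+\psi(q)b_s(\xi)$, for $1\leqslant s\leqslant l$.\smallskip

We now list all the wells as $h^1,\dots,h^M$, and set $P_k:=6ke_1$ and $\mathcal P:=\{P_1,\dots,P_M\}$. Choose $Q\in C^\infty(\R^d)$ such that $Q(p)=|p-P_k|^2$ on $B_2(P_k)$ for each $k$, $Q\geqslant4$ outside these balls, and $Q(p)=|p|^2$ for large $|p|$. The identity
\[
G_0(p)+\sum_{i=1}^n\xi_iG_i(p)=Q(p)+\sum_{k=1}^M\big(h^k(\xi,p-P_k)-|p-P_k|^2\big)
\]
defines functions $G_0,\dots,G_n$ as in the statement of Theorem \ref{teo counter}. For every field $W$,
\begin{equation}\label{eq structure}
\begin{aligned}
&H_W(x,P_k+q)=h^k(W(x),q)&&\hbox{if $|q|\leqslant2$,}\\
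&H_W(x,p)=Q(p)>1&&\hbox{if $\dist(p,\mathcal P)>1$.}
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo counter}]
{\em Step 1: $H_V$ homogenizes.} If $\dist(p,\mathcal P)>1$, then $v_p=-tQ(p)$. Let $p=P_k+q$ with $|q|\leqslant1$, and consider the auxiliary Hamiltonian $h^k(V(x,\omega),\cdot)$ on the whole of $\R^d$. For a well of the first or third kind it is convex. For a well of the second kind it is, by \eqref{eq theta}, a translate of a fixed periodic Hamiltonian. In both cases it homogenizes, by Proposition \ref{prop classical}.

Let $v$ be the solution of $\partial_tv+h^k(V,q+Dv)=0$ with zero initial datum. For all three kinds we have $h^k(V,q)\leqslant2$, so $v(s,\cdot)\geqslant-2s$. By comparison, $v(t+s,\cdot)\geqslant v(t,\cdot)-2s$. Hence $h^k(V,q+Dv)\leqslant2$ almost everywhere, which implies $|q+Dv|\leqslant\sqrt2$. Thus $v(t,x)+\langle q,x\rangle$ is $\sqrt2$--Lipschitz in $x$, and the same bound holds for the gradients of test functions. By \eqref{eq structure}, $v$ solves \eqref{eq p} for $H_V$, that is, $v=v_p$. This proves that $H_V$ homogenizes.\smallskip

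\noindent{\em Step 2: $\Hb(P_k)\leqslant0$.} It is enough to find a bounded Lipschitz subsolution $u$ of $h^k(V,Du)=0$, since then $v_{P_k}\geqslant u-\sup u$ for all times. For $h_j$ we take $u(x)=f_j(\tau_x\omega)$, see \eqref{eq first}. For a well of the third kind we take $u=0$. For $h_{i,e,\beta}$ we take
\[
u(x)=-\tfrac12\dist\big(\theta_i(\omega)+x_i+\beta,\Z\big)^2.
\]
Where the distance equals $1/2$, this function has a convex corner and $D^+u(x)$ is empty. Elsewhere $Du(x)=-se_i$, where $s\in(-1/2,1/2)$ is congruent to $\theta_i(\tau_x\omega)+\beta$ modulo $1$. Since $\langle e_i,e\rangle=1$, \eqref{eq second} gives $h_{i,e,\beta}(V,Du)=0$. Assertion (i) is proved.\smallskip

\noindent{\em Step 3: confinement of the correctors.} Suppose, against (ii), that $W$ is continuous and periodic and that $\Hb_W(P_k)\leqslant c$ for all $k$. By Proposition \ref{prop classical}(i), there are periodic Lipschitz functions $u^k$ such that
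\[
H_W(x,P_k+q)\leqslant c\leqslant1/4\qquad\hbox{for all $x\in\R^d$ and $q\in D^+u^k(x)$.}
\]
For such $q$, \eqref{eq structure} gives $\dist(P_k+q,\mathcal P)\leqslant1$, and so $q_1\in6\Z+[-1,1]$. Lemma \ref{lemma lines}(i) with $e=e_1$ yields $|q_1|\leqslant3$. Therefore
\begin{equation}\label{eq confined}
|q|\leqslant1\quad\hbox{and}\quad h^k(W(x),q)\leqslant c\qquad\hbox{for all $x\in\R^d$ and $q\in D^+u^k(x)$.}
\end{equation}
Since $u^k$ is differentiable on a dense set and $W$ is continuous,
\begin{equation}\label{eq pointwise}
\min_{|q|\leqslant1}h^k(W(x),q)\leqslant c\qquad\hbox{for all $x\in\R^d$ and $1\leqslant k\leqslant M$.}
\end{equation}

\noindent{\em Step 4: the contradiction.} Consider a well of the third kind. If $|q|^2+\psi(q)b_s(\xi)\leqslant c$ and $b_s(\xi)>0$, then $|q|\leqslant1/2$, so $\psi(q)=1$ and $b_s(\xi)\leqslant c$. Thus \eqref{eq pointwise}, for the wells of the first and third kind, shows that $W$ takes values in $Z_l$. By \eqref{eq Zl}, the map $\varpi:=\Pi\circ W:\R^d\to\Omega$ is well defined, continuous and periodic.

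Let $\vartheta_i$ and $\alpha_i$ be given by Lemma \ref{lemma top}. For each pair $(i,e)$ in \eqref{eq pairs}, we apply \eqref{eq confined} and \eqref{eq robust} to the wells $h_{i,e,0}$ and $h_{i,e,1/2}$. We find that $\vartheta_i$ satisfies the hypothesis of Lemma \ref{lemma lines}(ii), so $\alpha_i(e)>0$. Hence $\alpha_1$ and $\alpha_2$ are both positive at $e_1+e_2$ and have opposite signs at $e_1-e_2$. They are therefore linearly independent, which contradicts Lemma \ref{lemma top}.
\end{proof}

\subsection{An example and some questions}
We close with the elementary example mentioned in the Introduction.

\begin{example}\label{ex buffer}
Let $H(p):=(p^2-1)^2$ on the real line, so that $\Hb(0)=1$. Let $H_0\leqslant H$ be convex and coercive, and set
\[
\widetilde H(x,p):=(1-\chi(x))H(p)+\chi(x)H_0(p),
\]
where $\chi:\R\to[0,1]$ is continuous and $L$--periodic, with $\chi(0)=1$. By convexity, $H_0\leqslant0$ on $[-1,1]$. The function $u(x):=-\dist(x,L\Z)$ has slopes $\pm1$, and its concave corners lie where $\chi=1$. It is therefore a periodic subsolution of $\widetilde H(x,u')=0$. The effective Hamiltonian of $\widetilde H$ is thus nonpositive at $p=0$, however large $L$ is and however small the support of $\chi$.
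\end{example}

A statement like Theorem \ref{teo counter} must restrict the class of periodic media in some way, since $\Hb$ is itself a periodic Hamiltonian. We do not know whether it holds in the class $G(p)-W(x)$ with a scalar potential $W$. Nor do we know whether it holds in the presence of a nondegenerate diffusion, since the pointwise bound \eqref{eq pointwise} is specific to first order equations.

\appendix
\section{}

\noindent{\em Proof of Proposition \ref{prop switch}.}
Enlarging $\Lambda$, we can assume $p=0$. By uniqueness, $w$ is $L\Z^d$--periodic in $x$. Let $w^+(t)$ and $w^-(t)$ be the maximum and the minimum of $w(t,\cdot)$. Since $|H_j(x,0)|\leqslant\Lambda$, comparison gives
\begin{equation}\label{app growth}
w^-(t')-\Lambda(t-t')\leqslant w(t,\cdot)\leqslant w^+(t')+\Lambda(t-t')\qquad\hbox{for $0\leqslant t'\leqslant t$.}
\end{equation}
We first bound $w^+-w^-$. We do so by comparing $w$ with a multiple of itself, as is done for stationary equations in \cite{LN}. Set
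\[
\nu(t):=\min_{0\leqslant t'\leqslant t}\big(w^-(t')+\Lambda(t-t')\big).
\]
This function is continuous, $\nu\leqslant w^-$, and $\nu(t)-\Lambda t$ is nonincreasing. Choose $s\in(0,1)$ such that $s^{1-m}\Lambda^{-1}\geqslant\Lambda+1$, and then $M>0$ such that
\begin{equation}\label{app M}
M^m>3\Lambda+2\Lambda^2\sqrt d\,LM.
\end{equation}
Let $u:=sw+(1-s)\nu$. Adding a continuous nonincreasing function of time preserves subsolutions, as one sees by smooth approximation. Hence, on each time interval $(t_0,t_1)$ between consecutive switching times,
\[
\partial_tu-\tr(A_jD^2u)+sH_j(x,Du/s)\leqslant\Lambda.
\]
We claim that
\begin{equation}\label{app claim}
u(t,x)-w(t,y)\leqslant M|x-y|\qquad\hbox{for all $t\geqslant0$ and $x,y\in\R^d$.}
\end{equation}
This holds at $t=0$. Assume that it holds at $t_0$ and fails somewhere in $(t_0,t_1)$. For small $b>0$, the function
\[
u(t,x)-w(t,y)-M|x-y|-\frac b{t_1-t}
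\]
attains a positive maximum at some $(t,x,y)$ with $t_0<t<t_1$. We have $x\neq y$ because $u\leqslant w$, and $|x-y|\leqslant\sqrt d\,L$ by periodicity. Let $q:=M(x-y)/|x-y|$. By \cite[Theorem 8.3]{users}, there are symmetric matrices $X,Y$ such that
\[
\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\leqslant\frac{2M}{|x-y|}|\xi-\xi'|^2\qquad\hbox{for all $\xi,\xi'\in\R^d$}
\]
and
\[
sH_j(x,q/s)-H_j(y,q)\leqslant\Lambda+\tr\big(A_j(x)X-A_j(y)Y\big)\leqslant\Lambda+2\Lambda^2M|x-y|.
\]
By (H1) and the choice of $s$, the left--hand side is at least $M^m-2\Lambda$. This contradicts \eqref{app M}. So \eqref{app claim} holds on $[t_0,t_1]$, and for all times by induction.

Fix $t$, and let $t'\leqslant t$ attain the minimum that defines $\nu(t)$. Then $\nu(t')=w^-(t')$, and \eqref{app claim} at time $t'$ gives $w^+(t')-w^-(t')\leqslant M':=M\sqrt d\,L/s$. By \eqref{app growth},
\[
w^+(t)\leqslant w^-(t')+M'+\Lambda(t-t')=\nu(t)+M'\leqslant w^-(t)+M'.
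\]

By monotonicity and periodicity in time, the sequence $w^+(nT)$ is subadditive and the sequence $w^-(nT)$ is superadditive. They differ by at most $M'$. Fekete's lemma therefore provides $\mu\in\R$ such that $w^-(nT)\leqslant-\mu nT\leqslant w^+(nT)$ for all $n$. Hence $|w(nT,\cdot)+\mu nT|\leqslant M'$, and \eqref{app growth} controls the intermediate times. The uniqueness of $\mu$ is clear.\qed

\end{document}
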